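\documentclass[aps,prl,onecolumn,groupedaddress]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\begin{document}
\title{Proof of a Disorder Induced Supersolid in the Extended Bose-Hubbard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that bounded spatial disorder can turn an insulating solid into a supersolid in the extended Bose-Hubbard model on the simple cubic lattice. The proof applies to the exact ground state in the thermodynamic limit, at large filling and for $zV$ slightly above $U$. The clean system has a charge gap and no condensate. Disorder that is arbitrarily weak relative to the chemical potential preserves the solid and fills a percolating network of sites, which carries a macroscopic condensate. The hopping needed for condensation drops by a factor at least proportional to the filling.
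\end{abstract}
\maketitle

Lattice bosons with on-site and nearest neighbor repulsion describe Josephson junction arrays \cite{otterlo} and dipolar atoms in optical lattices \cite{baier}. The corresponding extended Bose-Hubbard (BH) model is also a standard setting for the supersolid, in which a density wave coexists with off-diagonal long-range order \cite{liu,yamamoto,iskin}. A random potential threatens both orders. It destroys the density wave in two dimensions \cite{imry,agl}, and it can localize bosons in any dimension.

Kemburi and Scarola \cite{kemburi} found that disorder can instead create a supersolid on the simple cubic (SC) lattice. They used mean field theory and quantum Monte Carlo (QMC) on up to $10^3$ sites, and explained the effect by percolation, as for disorder induced superfluids \cite{krauth,dang}. Lin, Maier, and Scarola \cite{lin} then found by finite size scaling that disorder raises the supersolid critical temperature in a narrow window. Related enhancements appear in numerical work on two dimensional models \cite{zhang,pebam}. All of this evidence is numerical or mean field. Rare regions, which such methods tend to miss, are known to change the phase diagrams of disordered bosons \cite{pollet}.

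Rigorous methods have treated the two orders separately. Ding and Zhuang \cite{ding} gave a Peierls argument for the random field Ising model, building on Ref.~\cite{ffs}, and Ref.~\cite{chen} extends it to other classical models. The classic proofs of lattice condensation use reflection positivity \cite{kls}, which a random potential breaks. A recent proof for the dilute hard-sphere gas \cite{openai} avoids reflection positivity by moving particles along random routes, following methods developed in Refs.~\cite{bpp,abbe,garban}. It concerns a homogeneous fluid. We know of no earlier proof that disorder induces, or even allows, a supersolid in the extended BH model.

We give such a proof here. We show that, at the same hopping, interactions, and chemical potential, the clean model is an insulating solid and the disordered model is a supersolid. We also derive the percolation of occupied sites from the Hamiltonian instead of assuming a single-site rule. The price is that we work at large filling, not near half filling as in Refs.~\cite{kemburi,lin}.

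We consider a cube $\Lambda$ of $L^3$ sites of the SC lattice ($z=6$), with
\begin{equation}
H=-t\sum_{\langle x,y\rangle}\hat k_{xy}+\frac U2\sum_x n_x(n_x-1)+V\sum_{\langle x,y\rangle}n_xn_y-\sum_x(\mu+\Delta\omega_x)n_x,
\qquad \hat k_{xy}=b_x^\dagger b_y+\text{H.c.}
\label{H}
\end{equation}
The $\omega_x$ are independent and uniform on $[-1,1]$. There is no cutoff on the occupations. We write
\begin{equation}
U=1,\qquad zV=1+\eta,\qquad \mu=M-\tfrac12,\qquad \Delta=\delta M,\qquad J=tM,
\end{equation}
with $M$ an integer. The pattern $n^+$ has $M$ bosons on each even site and none on odd sites, and $n^-$ is its reverse. We select one of the two solids in the usual way, by freezing the occupations outside $\Lambda$ to $n^+$. They act only on the surface, through $V$. Up to a constant,
\begin{equation}
H=-t\sum\hat k_{xy}+\sum e_{xy}-\delta M\sum\omega_xn_x,\qquad
e_{xy}=\tfrac1{12}\left[(n_x+n_y-M)^2+2\eta\, n_xn_y\right].
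\label{bonds}
\end{equation}

Let $E(N)$ be the lowest energy with $N$ particles and $E_0=\min_NE(N)$. Brackets denote the expectation in the ground state $\Psi$ of any minimizing sector. By the Perron-Frobenius theorem $\Psi(n)>0$ in that sector, and we set $\pi(n)=\Psi(n)^2$. The order parameters are those of Ref.~\cite{kemburi}, taken for a single disorder sample:
\begin{equation}
S_\pi=L^{-6}\sum_{x,y}(-1)^{x+y}\langle n_xn_y\rangle,\qquad
\rho_s=L^{-6}\sum_{x,y}\langle b_x^\dagger b_y+\text{H.c.}\rangle .
\end{equation}

Our result is the following theorem, summarized in Table~\ref{tab}. \emph{There are absolute constants $\eta_0,c_0,A_0,C>0$, and for each $0<\eta\le\eta_0$ a number $J_0(\eta)$, such that for all integers $M\geq J_0$ and all sufficiently large $L$:}

i) \emph{If $\delta=0$ and $0<t\le c_0\sqrt\eta$, then $E(N)\ge E(N_0)+|N-N_0|/8$ for all $N$, where $N_0=\sum_{x\in\Lambda}n_x^+$. Moreover $\rho_s\le CM/L^3$.}

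ii) \emph{If $0\le\delta\le\eta^{3/4}$ and $J_0/M\le t\le1$, then $S_\pi\ge M^2/5$ with probability at least $0.95$.}

iii) \emph{If $A_0\eta\le\delta\le\eta^{3/4}$ and $J_0/M\le t\le1$, then $\rho_s\ge M/3$ with probability at least $0.95$.}

\begin{table}[t]
\caption{Ground states at fixed $t$, $U$, $V$, and $\mu$, with $J_0/M\le t/U\le c_0\sqrt\eta$ and $L\to\infty$. In the second row both bounds hold in the same sample with probability at least $0.9$.}
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & $\delta$ & $S_\pi$ & $\rho_s$\\ \hline
Solid with charge gap & $0$ & $\ge M^2/5$ & $0$\\ \hline
Supersolid & $A_0\eta\le\delta\le\eta^{3/4}$ & $\ge M^2/5$ & $\ge M/3$\\ \hline
\end{tabular}
\label{tab}
\end{table}

A simple picture guides the proof. In the clean solid a particle on the empty sublattice costs an energy of order $\eta M$, while a domain wall costs about $\eta^{1/2}M^2$ per unit area. Disorder with $\eta\ll\delta\ll\eta^{1/2}$ overcomes the first cost but not the second. It fills many minority sites, which then link the majority sites with a Josephson coupling proportional to $tM$.

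Below, $C$ and $c$ are positive constants that depend only on their subscripts, and auxiliary symbols are local to each step. $\Prob$ and $\E$ include the disorder average. Distances use the maximum norm. Vertices at distance one \emph{touch}, and a \emph{cluster} is a maximal set connected by touching. We use two standard results. The first is boundary connectivity \cite{timar}: in each nearest neighbor component of the complement of a finite cluster in $\mathbb Z^d$, the vertices touching the cluster are nearest neighbor connected. The second is McDiarmid's inequality \cite{mcdiarmid}: if each of $n$ independent variables can change a function by at most $a$, the function exceeds its mean by $y$ with probability at most $\exp(-2y^2/na^2)$.

We first derive the energy estimates used throughout, for $t\le1$ and large $M$. Besides $\pm\hat k_{xy}\le n_x+n_y$ we have, for every $\lambda>0$,
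\begin{equation}
\hat k_{xy}\le1+2\lambda+4n_xn_y/\lambda .
\label{hop}
\end{equation}
Indeed, the squared matrix element between $(p,q)$ and $(p+1,q-1)$ is $(p+1)q$. This is at most twice the larger of the two values of $n_xn_y$, except for the isolated pair $(0,1),(1,0)$, where it is 1. Each state belongs to at most two pairs, so the inequality $2|ab|\le\lambda|a|^2+|b|^2/\lambda$ gives Eq.~(\ref{hop}).

Put $\tilde H=H-E_0$ and $N_S=\sum_{x\in S}n_x$ for $S\subset\Lambda$. The terms of $H$ that do not involve $S$ are bounded below by $E_0$, since they equal $H$ on states with $S$ empty. On bonds meeting $S$, Eq.~(\ref{hop}) with $\lambda=4t/V$ gives $Vn_xn_y-t\hat k_{xy}\ge-49$. Hence $\tilde H\ge\sum_{x\in S}(n_x^2/2-2Mn_x-C)$, and so
\begin{equation}
N_S\le5M|S|+\tilde H/M .
\label{number}
\end{equation}
Let $H^S$ be $H$ without the hopping on bonds that meet $S$. It conserves the occupations in $S$. When these are definite, $H^S$ and $H$ have the same expectation. Equation~(\ref{number}), applied to $S$ and its neighbors, gives $H^S-E_0\le2\tilde H+CJ|S|$.

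The next estimate converts energy costs into probabilities. It is a form of exponential localization \cite{frohlich}, and the identity behind it is put to similar use in Ref.~\cite{openai}. Let $F$ depend on the occupations in $S$ and change by at most 1 when one of them changes by 1. Then, for $a>0$ and $b\ge J|S|$,
\begin{equation}
H^S-E_0\ge aF-b\quad\Longrightarrow\quad\ln\langle e^F\rangle\le Cb/a .
\label{agmon}
\end{equation}
To see this, set $\phi=e^{F/2}\Psi$. The eigenvalue equation gives
\[
\langle\phi|\tilde H|\phi\rangle=\sum_{\{n,n'\}}|H_{nn'}|\Psi(n)\Psi(n')\big(e^{F(n)/2}-e^{F(n')/2}\big)^2
\le Ct\sum_{xy\text{ meets }S}\langle\phi|\hat k_{xy}|\phi\rangle .
\]
By Eq.~(\ref{number}) the right side is at most $CJ|S|\,\|\phi\|^2+\frac12\langle\phi|\tilde H|\phi\rangle$. The hypothesis then yields $\langle Fe^F\rangle/\langle e^F\rangle\le Cb/a$. By convexity this ratio is at least $\ln\langle e^F\rangle$.

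As a first application, define the local field and its mismatch,
\[
h_x=n_x+V\sum_{y\sim x}n_y-M(1+\delta\omega_x),\qquad r_x=\min(n_x,h_x).
\]
The potential energy depends on $n_x$ through $(n_x-a_x)^2/2$, where $a_x=n_x-h_x$. Since $r_x=n_x-\max(a_x,0)$, optimizing $n_x$ lowers it by at least $r_x^2/2-1/8$. Take a set $S$ with mutual distances at least 3, and let $S'$ consist of $S$ and its neighbors. For $J\ge1$ we get $H^{S'}-E_0\ge\sum_{x\in S}(\sqrt J|r_x|-J)$, and therefore
\begin{equation}
\Big\langle\exp\sum_{x\in S}|r_x|\Big\rangle\le e^{C\sqrt J|S|}.
\label{relax}
\end{equation}
We call $x$ \emph{relaxed} if $|r_x|\le\zeta\equiv J^{3/4}$. For large $J$, the probability that no site of $S$ is relaxed is at most $e^{-\zeta|S|/2}$.

We now prove i), the gap of the clean solid. We use space-time contours as in Refs.~\cite{bku,dff}, with bounds uniform in $M$. When $2\eta(M-1)\ge1$, we have $e_{xy}\ge1/12$ unless $\{n_x,n_y\}=\{M,0\}$. Fix a configuration $n$ with $N$ particles and expand $\langle n|e^{-\beta H}|n\rangle$ in world lines, whose weights are positive. Cut $[0,\beta]$ into slices of length $T_0$. A cell (a site and a slice) is \emph{excited} if a bond at that site has a hop or nonzero energy during the closed time interval. Adjacent unexcited cells carry the same pattern $n^\pm$.

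Thicken the excited cells by three cells in all directions and form clusters. Among the clusters that miss the first and last slices, take the outermost ones. Each of these, together with what it encloses, is an \emph{island}. By boundary connectivity a single pattern surrounds each island. Replacing every island by that pattern leaves a valid world line configuration, the \emph{skeleton}, and the weight factorizes. Now place the islands on the background $n^+$, translating those surrounded by $n^-$ by one site. This preserves their weights and keeps them in $\Lambda$, and it is injective once the skeleton is given. Thus $\langle n|e^{-\beta H}|n\rangle$ is at most $\langle n^+|e^{-\beta H}|n^+\rangle$ times the total weight of skeletons.

Suppose a skeleton has $p$ excited cells, $\nu$ hops, and action $\mathcal S=\int\sum e_{xy}\,d\tau$. An excited cell has either a hop nearby or a bond with $e_{xy}\ge1/12$ throughout its slice, so $p\le C\nu+24\mathcal S/T_0$. Also $12e_{xy}\ge|n_x+n_y-M|$, which gives $\mathcal S\ge\beta|N-N_0|/2$. Choose $T_0=96a$, with $a$ a large constant. The weight of the skeleton is then at most $e^{-ap-\beta|N-N_0|/8}$ times its weight with $t$ replaced by $t'=te^{Ca}$ and $e_{xy}$ by $e_{xy}/2$.

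For a fixed set of excited cells, the sum of these modified weights is at most a matrix element of a product over slices of $\exp[-T_0\sum(e_{xy}/2-t'\hat k_{xy})]$. Only bonds at excited cells appear, at most $6p$ in all. Equation~(\ref{hop}) with $\lambda=48t'/\eta$ gives $e_{xy}/2-t'\hat k_{xy}\ge-t'-96t'^2/\eta$. For small $c_0$ the product therefore has norm at most $e^{6p}$. The excited cells of a skeleton are linked by bounded steps to the first or last slice, so they can be chosen in at most $C^{p+L^3}$ ways. For large $a$ the sum over $p$ converges, and
\[
\langle n|e^{-\beta H}|n\rangle\le C^{L^3}e^{-\beta|N-N_0|/8}\langle n^+|e^{-\beta H}|n^+\rangle .
\]
Letting $\beta\to\infty$ proves the gap. For $B=\sum_xb_x$ the gap gives $\langle B^\dagger B\rangle/8\le\langle[B^\dagger,[H,B]]\rangle$. The double commutator is a sum of $O(L^3)$ local terms, each with expectation $O(M)$ by Eq.~(\ref{number}). This completes the proof of i).

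We turn to ii), the stability of the solid. The disorder may far exceed the Peierls energy of a single site, so we must coarse grain. Put $\rho_x=\min(n_x/M,2)$, $m_x=(-1)^x(\rho_x-\frac12)$, and
\[
f_{xy}=(m_x-m_y)^2+2\eta\rho_x\rho_y .
\]
The two patterns $\rho^\pm=n^\pm/M$ have $m=\pm\frac12$, and $f_{xy}=12e_{xy}/M^2$ for occupations up to $2M$. Let $f(Q)$ be the sum of $f_{xy}$ over the bonds inside $Q$. Choose an even integer $\ell_0\in[\eta^{-1/5},2\eta^{-1/5}]$ and a multiple $\ell\in[\eta^{-1/2},2\eta^{-1/2}]$ of it. Treating $\rho_x\le\rho_y$ and $\rho_x>\rho_y$ separately shows that $\eta\min_\pm(m_x\mp\frac12)^2\le f_{xy}$. Together with the Poincar\'e inequality this gives, on each cube $Q$ of side $\ell$,
\begin{equation}
\min_{\sigma=\pm}\sum_{x\in Q}(m_x-\sigma/2)^2\le C\ell^2f(Q).
\label{poincare}
\end{equation}

Tile the lattice with blocks of side $q\ell$, where $q$ is a large absolute integer. Fix a small $\theta>0$. A block is \emph{regular} if $f\le\theta\ell$ on the block enlarged by $\ell$ in every direction. By Eq.~(\ref{poincare}), cubes of side $\ell$ in the enlarged block that overlap by half select the same sign. A regular block therefore has a label $\sigma$, touching regular blocks have the same label, and $\sum(m_x-\sigma/2)^2\le C\theta\ell^3$ over the block. Blocks labeled $-$ lie inside $\Lambda$.

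Fix a block $0$. If it is not regular with label $+$, take the outermost cluster $\Gamma$ of irregular blocks that contains or encloses it. By boundary connectivity, each component of the complement of $\Gamma$ inherits one label from the blocks touching $\Gamma$. The infinite component has label $+$. We call $\Gamma$ with these labels a \emph{contour}, and write $p$ for its number of blocks. There are at most $C^p$ contours of size $p$ around block $0$.

For a given contour, let $\Omega\subset\Lambda$ be the union of the components labeled $-$. Let $W$ be the set of sites in $\Gamma$ and in the blocks touching it, and let $d(x)$ be the distance to $\Gamma$. Extend the labels to sites, with $\sigma=+$ on $\Gamma$, and put $v_x=m_x-\sigma(x)/2$. Define
\[
X=f(\{d\le\ell\}),\qquad Y=f(W\setminus\Gamma)+\ell^{-2}\sum_{x\in W\setminus\Gamma}v_x^2 .
\]
When the contour occurs, $X\ge\theta\ell p/27$ and $Y\le C\theta\ell p$.

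We bound $H^W$ from below by erasing the contour. Fix arbitrary occupations in $W$. Reducing those above $2M$ to $2M$ only lowers $H^W$, so we may work with $\rho$. For $1\le j\le q-2$, let $\chi_j$ rise linearly from 0 at $d=j\ell$ to 1 at $d=(j+1)\ell$, and set $\rho^{(j)}=\rho^\sigma+\chi_j(\rho-\rho^\sigma)$. Rounding $M\rho^{(j)}$ to integers costs at most $CM|W|$.

Let $\tau_\Omega$ move the sites of $\Omega$ one step along the first axis, cyclically within each maximal segment of $\Omega$. The segments have even length and end where $\rho^{(j)}=\rho^-$. So $\tau_\Omega$ turns $\rho^-$ into $\rho^+$ near $\Gamma$, and it simply translates everything farther inside. Following Refs.~\cite{ding,chen}, we apply $\tau_\Omega$ to the disorder as well as to the state. The result is a trial state for $H(\tau_\Omega\omega)$, with the same kinetic energy and with no energy on bonds that meet $\Gamma$.

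The cutoff creates energy only in the layer $j\ell\le d\le(j+1)\ell$. On a bond there, let $y$ be the site that is empty in $\rho^\sigma$. Then $\rho^{(j)}_x\rho^{(j)}_y\le2\rho_y\le2\rho_x\rho_y+2|v_xv_y|$, and so the new bond energy is at most $C[f_{xy}+\ell^{-2}(v_x^2+v_y^2)]$. Averaging over $j$ gives
\begin{equation}
H^W-E_0(\tau_\Omega\omega)\ge\frac{M^2}{12}\Big[X-\frac{CY}{q}-12\delta\max_j\Big|\sum_{x\in W}(-1)^x\omega_x(1-\chi_j)v_x\Big|\Big]-CM|W| .
\label{erase}
\end{equation}

Two random terms remain to be controlled. The first is the sum in Eq.~(\ref{erase}). Tile $W$ with cubes of side $\ell_0$, and let $\Xi$ be the sum over these cubes of $|\sum(-1)^x\omega_x|$. On each cube replace $(1-\chi_j)v$ by its mean. The Poincar\'e and Cauchy-Schwarz inequalities bound the sum in Eq.~(\ref{erase}) by
\[
C\big[\Xi+\ell_0|W|/\ell+\ell_0\sqrt{|W|(X+Y)}\big].
\]
Since $\E\Xi\le|W|\ell_0^{-3/2}$, McDiarmid's inequality gives $\Xi\le2|W|\ell_0^{-3/2}$ except with probability $e^{-(\ell/\ell_0)^3p/2}$. Summed over all contours around block $0$, this probability tends to zero with $\eta$. We have $|W|\le27q^3\ell^3p$, and both $\delta\ell_0\ell$ and $\delta\ell^2\ell_0^{-3/2}$ are at most $4\eta^{1/20}$. The disorder term in the bracket of Eq.~(\ref{erase}) is therefore at most $C_q\eta^{1/20}(\ell p+X+Y)$.

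The second random term is $Z_\Omega=E_0(\tau_\Omega\omega)-E_0(\omega)$. Let $\Omega$ and $\Omega'$ be any two subsets of $\Lambda$. Each segment that differs between them contains or adjoins a site of $\Omega\triangle\Omega'$. It follows that $\tau_\Omega\omega$ and $\tau_{\Omega'}\omega$ differ in at most $3|\Omega\triangle\Omega'|$ positions. Given the common entries, the two fields have the same distribution. Also $|\partial E_0/\partial\omega_x|\le5\delta M^2$ by Eq.~(\ref{number}). McDiarmid's inequality thus gives
\begin{equation}
\Prob(|Z_\Omega-Z_{\Omega'}|>y)\le4\exp\big(-cy^2/G^2|\Omega\triangle\Omega'|\big),\qquad G=\delta M^2(q\ell)^{3/2},
\label{incr}
\end{equation}
where volumes and lengths are measured in blocks until the end of the next paragraph.

We combine Eq.~(\ref{incr}) with the coarse graining of Ref.~\cite{ffs}. Let $\Omega_j$ be the union of the dyadic cubes of side $2^j$ that are at least half filled by $\Omega$. The boundary of $\Omega$ has at most $6p$ faces. The isoperimetric inequality in a box shows that $|\Omega_j\triangle\Omega_{j+1}|\le C2^jp$, and that $\Omega_j$ has at most $Cp4^{-j}$ boundary faces of side $2^j$. In particular $\Omega_j$ is empty for $4^j>Cp$. Each such face lies within $C2^j$ of $\Gamma$. Listed along a tour of $\Gamma$, starting from block $0$, the faces have displacements of total length at most $Cp$. There are therefore at most $\exp[C(j+1)p4^{-j}]$ possible pairs $(\Omega_j,\Omega_{j+1})$. Apply Eq.~(\ref{incr}) to their intersections with $\Lambda$, with $y=uGp(j+1)2^{-j/2}$. The total failure probability is at most
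\[
\sum_{j\ge0}\ \sum_{p\ge4^j/C}4\exp\big\{-[cu^2(j+1)^2-C(j+1)]\,p4^{-j}\big\},
\]
which vanishes as $u\to\infty$. Taking $u=\eta^{-1/4}$ and summing over $j$, we get $|Z_\Omega|\le C_q\eta^{1/4}M^2\ell p$ for all contours around block $0$, with probability tending to one as $\eta\to0$.

For such disorder, small $\eta$, and $M\ge\eta^{-2}$, Eq.~(\ref{erase}) becomes
\[
H^W-E_0\ge\tfrac1{12}M^2(X/2-CY/q)-C_q\eta^{1/20}M^2\ell p .
\]
We apply Eq.~(\ref{agmon}) to $F=cM(X/2-CY/q)$ and obtain $\ln\langle e^F\rangle\le C_q\eta^{1/20}M\ell p$. For $q$ large, $F\ge c\theta M\ell p$ whenever the contour occurs. Its probability is thus at most $e^{-c\theta M\ell p}$, which beats the entropy $C^p$. So each block is regular with label $+$ with probability tending to one as $\eta\to0$, uniformly in $L$. Truncation is harmless, because $(n_x-2M)_+\le|r_x|$ and $\langle|r_x|\rangle\le C\sqrt J$. For any $\epsilon>0$, choosing $\theta$ and then $\eta_0$ small gives
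\begin{equation}
L^{-3}\sum_x\E\langle|n_x-n_x^+|\rangle\le\epsilon M
\label{solid}
\end{equation}
for large $L$. Markov's inequality and $S_\pi\ge\langle L^{-3}\sum(-1)^xn_x\rangle^2$ now prove ii).

We next show that disorder makes the occupied sites percolate. This is the first half of the proof of iii). The densities on the two sublattices will be compared with a discrete obstacle problem that contains only the disorder.

Let $Q\subset D$ be concentric cubes of radii $R$ and $3R$. Call one sublattice $\mathcal B$ and the other $\mathcal A$, and put $\tilde\omega=\omega$ on $\mathcal B$ and $\tilde\omega=-\omega$ on $\mathcal A$. Let $P$ average over nearest neighbors, and let $\mathcal L=1-P$. Minimize $\sum(\frac1{2}u\mathcal Lu-\tilde\omega u)$ subject to $u\ge0$ on $\mathcal B\cap D$ and $u=-2$ outside $D$. The unique minimizer $\bar u$ satisfies
\begin{equation}
\mathcal L\bar u=\tilde\omega+\lambda\ \text{ in }D,\qquad\lambda\ge0,
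\label{obstacle}
\end{equation}
where the force $\lambda$ is supported on the contact set $\bar Z=\{x\in\mathcal B\cap D:\bar u_x=0\}$. Suppose $\mathcal Lu\ge\tilde\omega$ in $D$, $u\ge0$ on $\mathcal B\cap D$, and $u\ge-2$ outside $D$. Then $u\ge\bar u$, because $\bar u-u$ is subharmonic wherever it is positive.

The contact forces are small on average. Let $g$ solve $\mathcal Lg=\tilde\omega$ in $D$ with zero boundary values. Comparison gives $g-2\le\bar u\le g+\max|g|$. The Green function is at most $C/(1+|x-y|)$, so its squares sum to at most $CR$. Hoeffding's inequality then gives $\E\max|\bar u|\le C\sqrt{R\ln R}$. Choose $\varphi\ge0$ supported in the interior of $D$, equal to 1 within radius $2R$, and with $|\mathcal L\varphi|\le C/R^2$. Testing Eq.~(\ref{obstacle}) against it yields
\[
\E\sum\varphi\lambda=\E\sum\bar u\,\mathcal L\varphi\le CR^{3/2}\sqrt{\ln R}.
\]

On the other hand, several forces are rarely small together. If a given set $S$ of five sites lies in $\bar Z$, then $\bar u$ equals the minimizer $\bar u^S$ pinned to zero on $S$. That minimizer does not depend on the disorder in $S$, and $\lambda_x=(\mathcal L\bar u^S)_x-\omega_x$ on $S$. The probability that $S\subset\bar Z$ and all five forces are at most $R^{-1/4}$ is therefore at most $R^{-5/4}$.

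A site $x$ of a set $Z\subset\mathcal B$ is \emph{blocking} if at least four of its twelve second neighbors $x\pm\hat e_i\pm\hat e_j$, $i\ne j$, also lie in $Z$. By the last two estimates, the expected number of blocking sites of $\bar Z$ in $Q$ is at most $CR^{7/4}\sqrt{\ln R}$. Call $D$ \emph{favorable} if, for both choices of $\mathcal B$, this number is at most $R^{15/8}$ and $\bar u$ takes no value in $(0,2\alpha]$ on $\mathcal B\cap D$. This event depends only on the disorder in $D$. Its probability tends to one if we take $R$ large and then $\alpha\in(0,1)$ small.

Now consider a configuration in which every site within distance 3 of a favorable $D$ is relaxed. From here on $\rho=n/M$, without truncation. Call $x$ \emph{filled} if $\rho_x\ge\alpha\delta$, and \emph{empty} otherwise. Take $J_0$ so large that $\zeta/M\le J^{-1/4}<\alpha\eta$. Then $\rho_x\le1+2\delta$ and $h_x\ge-\zeta$ at all these sites, and $|h_x|\le\zeta$ at the filled ones. Here $h/M=\rho+(1+\eta)P\rho-1-\delta\omega$. These relations show that $\rho_x\le y$ forces all neighbors of $x$ above $1-6y-C\delta$, and that $\rho_x\ge1-y$ forces them below $6y+C\delta$. So if $D$ has an empty site, $\rho$ is within $C_R\delta$ of one pattern on $D$. For small $\eta_0$ the empty set $Z$ of $D$ then lies on a single sublattice $\mathcal B$.

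Set $u=\rho/\delta$ on $\mathcal B$ and $u=(1-\rho)/\delta$ on $\mathcal A$. The same relations give $u\ge-2$ and $\mathcal Lu\ge\tilde\omega-3\eta/\delta$ in $D$. We add to $u$ the solution of $\mathcal Lg=3\eta/\delta$ with zero boundary values and compare with $\bar u$. The result is $u\ge\bar u-CR^2/A_0$. For $A_0\ge CR^2/\alpha$, every empty site has $\bar u<2\alpha$. Hence $Z\subset\bar Z$.

Delete the blocking sites of $Z$ from $Q$. A remaining component with at most half the volume has at most $CR$ sites per boundary bond, by the isoperimetric inequality. So one component $\mathcal K$ contains all but $CR^{23/8}$ sites of $Q$. A path in $\mathcal K$ can be diverted around any empty site $x$. Indeed, the six neighbors of $x$ are filled and form an octahedron whose edges correspond to the twelve second neighbors, and removing three edges cannot disconnect an octahedron. We conclude that \emph{the filled sites of $\mathcal K$ are connected by filled sites within radius $R+1$ of the center.} If two such cubes have centers $R$ apart along an axis, their sets $\mathcal K$ share two adjacent sites. At least one of these is filled, so the two networks join.

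We now include quantum fluctuations on this network. The aim is to show that moving one boson between distant sites barely changes $\pi$. Let $D_{xy}$ be the total variation distance between $\pi$ and its translate under such a move from $x$ to $y$. Since $\Psi(n)\Psi(n')\ge\min[\pi(n),\pi(n')]$,
\begin{equation}
\langle b_y^\dagger b_x\rangle\ge0.9M\,\big[1-D_{xy}-\pi(n_x<0.9M)-\pi(n_y<0.9M)\big].
\label{overlap}
\end{equation}

Expand $1=\langle\Psi|e^{-2T\tilde H}|\Psi\rangle$ in world lines on $[-T,T]$, with $T=K/J$ and $K$ large. This defines a probability measure under which $n(\tau)$ has law $\pi$ at each time. Let $\nu_e$ be the number of hops on the bond $e$. For a set $S$ of bonds, Eq.~(\ref{number}) gives $\tilde H-t\sum_{e\in S}\hat k_e\ge-CJ|S|$, and so
\begin{equation}
\E\,2^{\sum_{e\in S}\nu_e}=\E\langle\Psi|e^{-2T(\tilde H-t\sum_{e\in S}\hat k_e)}|\Psi\rangle\le e^{CK|S|}.
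\label{hops}
\end{equation}
Center cubes $Q_a\subset D_a$ at the points $Ra$, for those $a\in\mathbb Z^3$ for which the 3-neighborhood $D_a'$ of $D_a$ lies in $\Lambda$. Call $a$ \emph{prepared} if $D_a$ is favorable, all sites of $D'_a$ are relaxed at time $-T$, and all bonds of $D'_a$ have $\nu_e\le K^2$. A bond is \emph{active} if it lies within radius $R+1$ of a prepared center and both its ends are filled at time $-T$.

We condition on the disorder, on $n(-T)$, on the net current $j_e$ through each bond over $[-T,T]$, on the set $\{e:\nu_e\le K^2\}$, and on all hops on inactive bonds. This also fixes $n(T)$. For an active bond $e=xy$, take as a reference law two Poisson processes of hops, one per direction, each with rate $t\sqrt{n_x(-T)n_y(-T)}$, conditioned on $j_e$ and on $\nu_e\le K^2$. For large $J$ no choice of these hops can make an occupation negative.

Relative to the product of the reference laws, the true conditional law has a density proportional to $\prod_xw_x$, over the ends $x$ of active bonds. To define $w_x$, write $s_x=n_x(\tau)-n_x(-T)$. The change in potential energy is $\sum(h_xs_x+s_x^2/2)+V\sum s_xs_y$, with $h$ evaluated at time $-T$. We assign each nonconstant term of the action to one such end $x$ that it involves. We also assign to $x$ its Bose factors, each divided by $\sqrt{n_x(-T)}$. Then $w_x$ depends only on bonds at $x$ and at its neighbors. Since $|h_x|\le\zeta$, $|s|\le6K^2$, and $n_x(-T)\ge\alpha\eta M$,
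\[
|\ln w_x|\le\epsilon_1\equiv CK^5J^{-1/4}/\alpha\eta .
\]

We remove this weak interaction exactly with auxiliary variables \cite{edwards}. Given the world lines, mark each such $x$ independently with probability $1-e^{-\epsilon_1}/w_x\le2\epsilon_1$. In the joint weight an unmarked site contributes the constant $e^{-\epsilon_1}$. Condition further on the marks and on all hops within distance 2 of a mark. The remaining active bonds, which we call \emph{free}, are then independent and have their reference laws. Let $\xi_e$ be the net current through $e$ during $[-T,0]$. The configuration $n(0)$ is a fixed configuration plus the net inflow of the independent currents $\xi_e$ on free bonds.

Each $\xi_e$ has a broad distribution. Given $\nu_e$, the hop times are independent and uniform, so $\xi_e$ is a shifted binomial variable. Its total variation distance from $\xi_e+1$ is at most $C/\sqrt{\nu_e+1}$. The value $\nu_e=|j_e|+2i$ has weight $\kappa^{2i}/[i!\,(i+|j_e|)!]$, where $\kappa$ is $2T$ times the rate and obeys $2K\alpha\eta\le\kappa\le4K$. Successive weights grow by a factor of at least 4 while $\nu_e+2\le\kappa/2$. Thus $\nu_e\ge\kappa/4$ except with probability $Ce^{-c\kappa}$. It follows that $\xi_e$ and $\xi_e+1$ are within total variation distance
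\begin{equation}
\vartheta=C(K\alpha\eta)^{-1/2}.
\end{equation}

Call $a$ \emph{good} if it is prepared and $D_a'$ has no mark, and \emph{bad} otherwise. For any prescribed $p_0>0$ we can arrange that, for all sets $S$,
\begin{equation}
\Prob(\text{all }a\in S\text{ are bad})\le p_0^{|S|}.
\label{bad}
\end{equation}
To see this, keep a subset of at least $c|S|$ vertices with mutual distances at least 10. One of the four causes of badness occurs at a quarter of them or more. For $n$ specified vertices, the four causes have probabilities at most the $n$th power of, respectively, $\Prob(D\text{ not favorable})$, $CR^3e^{-\zeta/2}$, $CR^32^{-K^2}e^{CK}$, and $CR^3\epsilon_1$. These follow from independence, Eq.~(\ref{relax}), Eq.~(\ref{hops}), and the marking rule. All four are small if we choose $R$, $\alpha$, $K$, and $J_0$ in that order.

We move the boson by raising the currents along a random path. The averaging over paths and the second moment bound follow Refs.~\cite{bpp,abbe,garban,openai}. Let $P_0$ be the product law of the free currents, with factors $P_e$. Let $g$ be a self-avoiding path of free bonds from $x$ to $y$, and count currents along its direction. Define $Q_g$ by replacing $P_e(k)$ on each bond of $g$ with the normalized law proportional to $\min[P_e(k),P_e(k+1)]$. Define $Q'_g$ from $Q_g$ by adding 1 to each current on $g$. This addition moves one boson of $n(0)$ from $x$ to $y$.

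In both $Q_g$ and $Q_g'$, each modified factor has density at most $(1-\vartheta)^{-1}$ relative to $P_e$. By independence, the densities for two paths have a product of mean at most $(1-\vartheta)^{-|g\cap g'|}$, where $|g\cap g'|$ counts shared bonds. Now average $Q_g$ and $Q_g'$ over a random path and apply the Cauchy-Schwarz inequality to compare each with $P_0$. The conditional law of $n(0)$ is then within total variation distance
\begin{equation}
\big[\E_{g,g'}(1-\vartheta)^{-|g\cap g'|}-1\big]^{1/2}
\label{second}
\end{equation}
of its translate, where $g$ and $g'$ are independent copies of the path. By convexity, $D_{xy}$ is at most the average of this conditional distance.

It remains to construct paths that rarely meet. Take distinct coarse vertices $a$ and $b$ at distance at least $\epsilon L/R$ from the boundary. Suppose their distance $N$ is attained along the first axis. As in Ref.~\cite{haggstrom}, let $U_{j,i}$ be independent and uniform on $[-1,1]^2$, and define a transverse displacement by $Y_0=0$ and
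\[
Y_{k+1}-Y_k=\frac{\epsilon}{10}\sum_{j\ge0}2^{-j/4}\,U_{j,\lfloor k/2^j\rfloor}.
\]
Round the points $a+(k/N)(b-a)+(0,Y_{\min(k,N-k)})$ to the coarse lattice, and join them by shortest paths into a route $\gamma$. The route stays at distance at least $\epsilon L/2R$ from the boundary.

Any $i$ consecutive steps contain a dyadic interval of length $2^j>i/4$, whose variable $U$ has not been used before. Given all variables used in the first $k$ steps, $Y_{k+i}$ therefore has density at most $C_\epsilon i^{-3/2}$, which is summable in $i$. For an independent copy $Y'$, put $I=\sum_ke^{-c|Y_k-Y_k'|}$. Conditioning successively in the time-ordered expansion of $I^n$ gives $\E I^n\le n!\,C_\epsilon^n$. The routes advance at unit speed along the first axis and have bounded slope, so
\begin{equation}
\Sigma\equiv\sum_{z\in\gamma}e^{-\mathrm{dist}(z,\gamma')}\le CI,\qquad
\E e^{y\Sigma}\le(1-C_\epsilon y)^{-1}\quad(0\le y<1/C_\epsilon).
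\label{routes}
\end{equation}

We divert the routes around bad clusters, as in Ref.~\cite{openai}. By Eq.~(\ref{bad}), except with probability $Cp_0+o(1)$ as $L\to\infty$, no bad cluster contains or encloses $a$ or $b$, and none has diameter above $\epsilon L/10R$. Then $\gamma$ can be led around each cluster it meets along the connected outer boundary, which is good. Let $x\in\mathcal K_a$ and $y\in\mathcal K_b$ be filled. The networks of consecutive good cubes join, and their bonds are free. So the diverted route yields a self-avoiding path $g$ of free bonds from $x$ to $y$.

Two such paths can share bonds only where the diverted routes come within distance 2. Group the bad vertices into components $\mathcal C$ connected by steps of length at most 5. Then
\[
|g\cap g'|\le CR^3\Big(\Sigma+{\sum_{\mathcal C}}'|\mathcal C|\Big),
\]
where the primed sum runs over components within distance 5 of both $\gamma$ and $\gamma'$. Distinct components are disjoint. Expanding the exponential as a product over components and using Eq.~(\ref{bad}) gives, for fixed routes and $0\le y\le1$,
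\[
\E\exp\Big(y{\sum_{\mathcal C}}'|\mathcal C|\Big)\le\exp\Big({\sum_{S}}'(e^{y|S|}-1)\,p_0^{|S|}\Big)\le e^{Cy\Sigma}.
\]
Here $S$ runs over all sets connected by such steps and near both routes. For the last inequality, note that such a set near $z\in\gamma$ has at least $\mathrm{dist}(z,\gamma')/5-C$ vertices. At most $C^n$ of size $n$ lie near $z$, and $p_0$ is small. With $y=CR^3\vartheta$ and Eq.~(\ref{routes}), the average of the bound (\ref{second}) is at most $C_\epsilon(R^3\vartheta)^{1/2}$.

Finally, assign each even site to its nearest center, and average over pairs of even sites $x,y$. A fraction $C\epsilon$ of the sites is too near the boundary. By Eq.~(\ref{solid}), an average fraction at most $C\epsilon$ has fewer than $0.9M$ bosons. In a prepared cube a fraction at most $CR^{-1/8}$ lies outside $\mathcal K$. The average of $\E D_{xy}$ is therefore at most
\[
C\epsilon+Cp_0+CR^{-1/8}+C_\epsilon(R^3\vartheta)^{1/2}+o(1).
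\]
We choose $\epsilon$, $p_0$, $R$, $\alpha$, $A_0$, and $\eta_0$ in that order, and then $K$ and $J_0$ for each $\eta$. This makes the bound as small as we wish. By Markov's inequality, with probability at least $0.95$ the bracket in Eq.~(\ref{overlap}) averages to at least $0.9$ over even pairs. These are a quarter of all pairs as $L\to\infty$, and all other terms of $\rho_s$ are nonnegative. Thus $\rho_s\ge(0.405-o(1))M\ge M/3$, which proves iii).

We have shown that disorder alone can convert a gapped solid of the extended BH model into a supersolid on the SC lattice. The clean system needs $t/U>c_0\sqrt\eta$ to condense, while the disordered one condenses already at $t/U=J_0/M$. The ratio $\Delta/\mu$ can be arbitrarily small, although $\Delta$ is large compared with $U$. The constants are not optimized, and the proof does not reach half filling, positive temperature, or the Griffiths regime expected between the two phases \cite{pollet}. It establishes off-diagonal order as measured by $\rho_s$, and does not address the winding number stiffness used in QMC. The results suggest high filling, with $zV$ just above $U$, as a regime in which to look for a strong effect.

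\end{document}
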